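\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ip}[2]{(#1|#2)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bL}{\bar{\Lambda}}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[The Bailey lemma at fractional level]
{The A$_{n-1}$ Bailey lemma at fractional level and the positivity of configuration sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Warnaar's A$_{n-1}$ Bailey lemma at all fractional levels
$N=p'/p-n$, together with the two conjectures on which it depended, and
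evaluate its configuration sums at levels $-n/2$ and $(1-n)/2$.
His positivity conjecture for configuration sums is shown to be false for
every $p\geq 3$. For the sums that occur in his Bailey lemma we prove it when
$p\leq 2$, and for every $p$ when $N\geq 1-n/p$.
\end{abstract}

\maketitle

\section{Introduction}

Write $(a;q)_r=(a)_r=\prod_{k=0}^{r-1}(1-aq^k)$. Bailey's method for proving
identities of Rogers--Ramanujan type \cite{Bailey} needs sequences $\gamma$
and $\delta$ that satisfy
\begin{equation}\label{classical}
\gamma_L=\sum_{r=L}^{\infty}\frac{\delta_r}{(q)_{r-L}(aq)_{r+L}},
\end{equation}
known as conjugate Bailey pairs. For $a=q^{\ell}$ the kernel is essentially a
$q$-binomial coefficient. Schilling and Warnaar \cite{SW99} replaced it by an
A$_{n-1}$ supernomial coefficient, and Warnaar \cite[Thm.~3.1]{W} found
conjugate pairs of this kind at every positive integral level $N$.

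Warnaar also proposed a pair for each fractional level $N=p'/p-n$, in which
$\gamma$ is a string function of A$_{n-1}^{(1)}$ and $\delta$ is a
configuration sum $X$. His result \cite[Thm.~5.5]{W} is conditional. It assumes
an expansion of the Kostka numbers \cite[Conj.~2.1]{W} and the decay of $X$
\cite[Conj.~5.4]{W}. He further conjectured that $X$ has nonnegative
coefficients when $p'\geq p+n-1$ \cite[Conj.~5.3]{W}, and predicted two closed
forms for $X$ when $p=2$ \cite[\S6]{W}. (We use the numbering of the arXiv
version of \cite{W}.)

Two boundary cases are understood. For $n=2$ the fractional-level pairs, and
positivity, are in \cite{SW02}. For $p=1$ the sequence $\delta$ consists of
level-restricted Kostka polynomials \cite{SS}. Cherednik and Feigin \cite{CF}
expanded products of level-one theta functions in Macdonald polynomials at
$t=0$. Kato and Loktev \cite{KL} then showed that every integrable highest
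weight module has a filtration by global Weyl modules, with level-restricted
Kostka polynomials as multiplicities. Their theorem implies both the pair and
its positivity at integral level. We know of no corresponding results at
fractional level for $n\geq3$.

In this paper we first remove the hypotheses from Warnaar's theorem. As in
\cite{CF}, the tool is Macdonald's orthogonality relation, and once this is
recognized the proof is short. Most of the paper concerns positivity, where
fractional levels behave differently from integral ones. The outcome is that,
for fixed $p$, \emph{the sequence $\delta$ has nonnegative coefficients for all
$n$ and all $p'\geq p+n-1$ if and only if $p\leq 2$}.

The paper is organized as follows. Section~\ref{sec2} inverts the supernomial
transform and proves \cite[Conj.~2.1]{W}. Section~\ref{sec3} contains the
conjugate Bailey pairs and the closed forms for $p=2$. The positivity results
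are stated in Section~\ref{sec4} and proved in Sections~\ref{sec5}
and~\ref{sec6}. We end with an application and the questions left open.

\section{Symmetric functions and supernomial inversion}\label{sec2}

\subsection{Notation}

Let $n\geq2$. We write $P$, $Q$ and $P_+$ for the weight lattice, root lattice
and dominant weights of A$_{n-1}$. The simple roots are $\alpha_i$, the
fundamental weights $\omega_i$ (indices modulo $n$, with $\omega_0=0$), the
Weyl vector $\rho$ and the highest root $\theta$, with $\|\theta\|^2=2$.
The order $\leq$ on $P$ is dominance. We impose $x_1\cdots x_n=1$ and put
\[
\bar f(x)=f(1/x),\qquad
a_{\mu}=\sum_{\sigma\in S_n}\epsilon(\sigma)x^{\sigma(\mu)},\qquad
s_{\mu}=a_{\mu+\rho}/a_{\rho}.
\]
The coefficient of $x^{\nu}$ in $s_{\mu}$ is the Kostka number $K_{\mu\nu}$,
and $\CT$ denotes the constant term. Other notation for symmetric functions
follows \cite{M}.

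A partition $\eta$ with $\eta_1\leq n-1$ corresponds to the weight
$\lambda=\sum_i\omega_{\eta_i}\in P_+$. The multiplicity of the part $i$ is
$m_i(\lambda)=\ip{\lambda}{\alpha_i}$, and $l(\eta)=\ip{\lambda}{\theta}$.
Put $(q)_{m(\lambda)}=\prod_i(q)_{m_i(\lambda)}$ and
\[
W_{\lambda}(x)=\sum_{\nu\vdash|\eta|}K_{\nu'\eta}(q)s_{\nu}(x)
=\sum_{\mu\in P}\qbin{\lambda}{\mu}x^{\mu},
\]
where $K_{\nu'\eta}(q)$ is a Kostka polynomial. Then $\qbin{\lambda}{\mu}$ is
the antisymmetric supernomial of \cite{W} with upper entry $m(\eta)$ and lower
entry $\frac{|\eta|}{n}(1^n)+\mu$. Note that $W_{\lambda}-s_{\lambda}$ is a
$\Z[q]$-linear combination of $s_{\nu}$ with $\nu<\lambda$.

By the duality \cite[VI (5.1)]{M}, $W_{\lambda}$ is the Macdonald polynomial
$P_{\lambda}(x;q,0)$. Let
\[
D(x;q)=(q)_{\infty}^{n-1}\prod_{i\neq j}(qx_i/x_j)_{\infty},\qquad
\langle f,g\rangle=\frac{1}{n!}\CT\bigl[f\bar g\,a_{\rho}\bar a_{\rho}D\bigr].
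\]
This form is symmetric. At $t=0$, Macdonald's orthogonality and norm formula
\cite[VI (9.5) and \S9, Ex.~1]{M} read
\begin{equation}\label{orth}
\langle W_{\lambda},W_{\mu}\rangle=(q)_{m(\lambda)}\,\delta_{\lambda,\mu}.
\end{equation}
We also need the Macdonald identity \cite[Ch.~12]{Kac}
\begin{equation}\label{mac}
\sum_{\sigma\in S_n}\epsilon(\sigma)\sum_{k\in nQ+\sigma(\rho)}
q^{(\|k\|^2-\|\rho\|^2)/2n}x^k=a_{\rho}D.
\end{equation}

\subsection{Inversion}

\begin{proposition}\label{inv}
Let $f=\sum_{d\geq0}f_dq^d$, with each $f_d\in\Z[P]$ symmetric. Then
\begin{equation}\label{expand}
f=\sum_{\lambda\in P_+}
\frac{\langle f,W_{\lambda}\rangle}{(q)_{m(\lambda)}}\,W_{\lambda},
\end{equation}
and each power of $q$ occurs in finitely many terms. Suppose that
$\mu\in P_+$ is such that every weight of every $f_d$ is $\leq\mu+d\theta$.
Then $\langle f_d,W_{\lambda}\rangle=0$ whenever
$2d<\ip{\lambda-\mu}{\theta}$.
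\end{proposition}

\begin{proof}
By triangularity $f_d$ is a finite $\Z[q]$-linear combination of the
$W_{\lambda}$, and \eqref{orth} identifies the coefficients. In the second case
only $\lambda\leq\mu+d\theta$ occur, and these satisfy
$\ip{\lambda-\mu}{\theta}\leq2d$.
\end{proof}

The next result is \cite[Conj.~2.1]{W}, with partitions replaced by weights.

\begin{corollary}
For $\mu\in P_+$ and $\nu\in P$,
\[
K_{\mu\nu}=\sum_{\lambda\in P_+}\sum_{\sigma\in S_n}
\sum_{k\in nQ+\sigma(\rho)-\rho}
\frac{\epsilon(\sigma)q^{\ip{k}{k+2\rho}/2n}}{(q)_{m(\lambda)}}
\qbin{\lambda}{\nu}\qbin{\lambda}{\mu-k}.
\]
\end{corollary}

\begin{proof}
By \eqref{mac}, the sum over $\sigma$ and $k$ of
$\epsilon(\sigma)q^{\ip{k}{k+2\rho}/2n}\qbin{\lambda}{\mu-k}$ is
$\CT[x^{-\mu-\rho}a_{\rho}DW_{\lambda}]$. Averaging over $S_n$ turns this into
$\langle s_{\mu},W_{\lambda}\rangle$. Now take the coefficient of $x^{\nu}$ in
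\eqref{expand} for $f=s_{\mu}$.
\end{proof}

\section{Fractional-level conjugate Bailey pairs}\label{sec3}

\subsection{Definitions and main result}

We call $(\gamma,\delta)$ an A$_{n-1}$ conjugate Bailey pair if
\begin{equation}\label{CBP}
\gamma_{\mu}=\sum_{\lambda\in P_+}\frac{\delta_{\lambda}}{(q)_{m(\lambda)}}
\qbin{\lambda}{\mu}\qquad(\mu\in P).
\end{equation}
Let $\pi$ be the longest element of $S_n$. Restricting \eqref{CBP} to
$\mu=\ell\omega_1-\pi(k)$ with $k\in Q\cap P_+$ gives a pair relative to
$q^{\ell}$ in the sense of \cite{W}. For $n=2$ this is \eqref{classical}, up to
normalization.

Fix integers $p\geq1$ and $p'\geq n$, not necessarily coprime, and put
\[
N=p'/p-n,\qquad M=p'-n.
\]
Let $P^{(p,p')}$ be the set of level-$N$ weights $\Lambda$ of A$_{n-1}^{(1)}$
whose classical part satisfies $\bL\in P_+$ and $\ip{\bL}{\theta}\leq M$. The
weight with $\bL=0$ is $N\Lambda_0$. For $\Lambda,\Lambda'\in P^{(p,p')}$ set
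\[
A_{\Lambda}=\sum_{\sigma\in S_n}\epsilon(\sigma)
\sum_{k\in p'Q+\sigma(\bL+\rho)}
q^{p(\|k\|^2-\|\bL+\rho\|^2)/2p'}x^k .
\]
The normalized string functions and the configuration sums of \cite{W} are
given by
\[
\chi_{\Lambda}=\frac{A_{\Lambda}}{a_{\rho}D}
=\sum_{\mu\in P}\mathcal{C}_{\mu,\Lambda}(q)x^{\mu},\qquad
X_{\lambda,\Lambda,\Lambda'}(q)
=\CT\bigl[\bar A_{\Lambda}x^{\bL'+\rho}W_{\lambda}\bigr]\in\Z[q].
\]
For coprime $p$ and $p'$, $\chi_{\Lambda}$ is an admissible character \cite{KW}
with the modular anomaly removed. Averaging over $S_n$ gives
\begin{equation}\label{Xsym}
X_{\lambda,\Lambda,\Lambda'}
=\frac{1}{n!}\CT\bigl[\bar A_{\Lambda}a_{\rho}s_{\bL'}W_{\lambda}\bigr]
=\langle\chi_{\Lambda}\bar s_{\bL'},W_{\lambda}\rangle.
\end{equation}

\begin{theorem}\label{main}
For all $\Lambda,\Lambda'\in P^{(p,p')}$,
\[
\gamma_{\mu}=\sum_{\nu\in P}K_{\bL'\nu}\,\mathcal{C}_{\mu+\nu,\Lambda}(q)
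\qquad\text{and}\qquad
\delta_{\lambda}=X_{\lambda,\Lambda,\Lambda'}(q)
\]
form an \textup{A}$_{n-1}$ conjugate Bailey pair. The polynomial
$\delta_{\lambda}$ has no terms of degree less than
$\frac12\ip{\lambda-\bL-\bL'}{\theta}$. For fixed complex $|q|<1$ it tends to
zero exponentially in $\ip{\lambda}{\theta}$, and \eqref{CBP} converges
absolutely.
\end{theorem}

For $\Lambda'=N\Lambda_0$ we have $\gamma_{\mu}=\mathcal{C}_{\mu,\Lambda}$.
Thus Conjectures 4.3 and 5.4 of \cite{W} are true, and Theorem~5.5 of \cite{W}
holds unconditionally.

\begin{proof}
Let $f=\chi_{\Lambda}\bar s_{\bL'}=\sum_df_dq^d$. By \eqref{Xsym}, equation
\eqref{CBP} is the coefficient of $x^{\mu}$ in \eqref{expand}.

Let $L$ be the integrable level-$M$ module with classical highest weight $\bL$,
graded by depth. By the Weyl--Kac formula,
\begin{equation}\label{WK}
\operatorname{ch}L(x;q^p)=\frac{A_{\Lambda}}{a_{\rho}D(x;q^p)},
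\quad\text{so that}\quad
\chi_{\Lambda}=\operatorname{ch}L(x;q^p)\,\frac{D(x;q^p)}{D(x;q)}.
\end{equation}
Hence the weights of $f_d$ are $\leq\bL-\pi(\bL')+d\theta$, and
Proposition~\ref{inv} gives the bound on the degree.

Now fix $|q|<r<1$. The function $f$ is holomorphic in $q$ on the unit disc and
continuous for $|x_i|=1$. Therefore $\max|f_d|=O(r^{-d})$ on this torus. The
tableau formula \cite[VI (7.13$'$)]{M} writes $W_{\lambda}$ as a sum of
$s_{\lambda}(1^n)$ monomials, each weighted by $\binom n2$ $q$-binomial
coefficients. So $\max|W_{\lambda}|$ grows at most polynomially in $\lambda$.
The remaining claims follow from
$\delta_{\lambda}=\sum_dq^d\langle f_d,W_{\lambda}\rangle$, in which
$2d\geq\ip{\lambda-\bL-\bL'}{\theta}$.
\end{proof}

At the two lowest levels with $p=2$ the pair is explicit. Put
\[
\lambda^*=-\pi(\lambda),\qquad
h(\lambda)=\frac12\sum_{i=1}^{n-1}\min\{i,n-i\}\,m_i(\lambda).
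\]

\begin{theorem}\label{half}
Let $p=2$ and $m_i=m_i(\lambda)$.
\begin{enumerate}
\item[(i)] If $p'=n$, then $X_{\lambda,N\Lambda_0,N\Lambda_0}$ vanishes unless
$\lambda=\lambda^*\in Q$. In that case it equals
\[
q^{h(\lambda)}(q;q^2)_{m_{n/2}/2}\prod_{i<n/2}(q)_{m_i},
\]
where $m_{n/2}=0$ for odd $n$.
\item[(ii)] If $p'=n+1$, $\bL=\omega_l$ and $\lambda\in\omega_l+Q$, then
\[
X_{\lambda,\Lambda,N\Lambda_0}
=q^{\frac14\|\lambda-\lambda^*\|^2+h(\lambda)-\|\omega_l\|^2}.
\]
\end{enumerate}
\end{theorem}

Part (i) and the case $n=3$ of part (ii) are the two unnumbered conjectures of
\cite[\S6]{W}. The degree bound of Theorem~\ref{main} is attained in (i) when
$\lambda$ is a multiple of $\theta$.

\subsection{Proof of Theorem~\ref{half}}

For $\omega\in P$ let $T_{\omega}x^{\mu}=q^{-\ip{\mu}{\omega}}x^{\mu}$. For
$1\leq k\leq n-1$, $r\in\{-1,0,1\}$ and symmetric $f$, define
\[
\mathcal{M}_{k,r}f
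=\frac{1}{a_{\rho}}\sum_{\sigma\in S_n}\epsilon(\sigma)\,
\sigma\bigl(x^{\rho+r\omega_k}T_{\omega_k}f\bigr)
=\sum_{|J|=k}x^{r\omega_J}\prod_{j\in J,\,i\notin J}\frac{x_j}{x_j-x_i}\;
T_{\omega_J}f,
\]
where $x^{\omega_J}=\prod_{j\in J}x_j$. These are Macdonald's operators at
$t=0$ and the raising and lowering operators of Kirillov--Noumi and
Di Francesco--Kedem \cite{KN,DK}. The following lemma is therefore known. We
include a proof to fix the normalization.

\begin{lemma}\label{ops}
We have
$\mathcal{M}_{k,r}W_{\lambda}
=c_r\,q^{-\ip{\lambda}{\omega_k}}W_{\lambda+r\omega_k}$,
where $c_1=c_0=1$ and $c_{-1}=1-q^{m_k(\lambda)}$.
\end{lemma}

\begin{proof}
Expand the coefficient of $T_{\omega_J}$ in the variables $x_j/x_i$, $i<j$. All
its weights are $\leq r\omega_k$. For $r=-1$ this holds because
$\omega_k-\omega_J$ is the weight of a product of distinct $x_i/x_j$ with
$i<j$, $i\notin J$, $j\in J$. For $r\geq0$ the weight $r\omega_k$ occurs only
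for $J=\{1,\dots,k\}$. So $\mathcal{M}_{k,r}W_{\lambda}$ involves only
$W_{\nu}$ with $\nu\leq\lambda+r\omega_k$, and for $r\geq0$ the leading
coefficient is $q^{-\ip{\lambda}{\omega_k}}$.

In $\langle\mathcal{M}_{k,r}f,g\rangle$ all sets $J$ contribute equally. For
$J=\{1,\dots,k\}$ the mixed factors of the weight function are
$(x_j/x_i)_{\infty}(qx_i/x_j)_{\infty}$ with $j\leq k<i$. The substitution
$T_{\omega_k}^{-1}$ has the same effect on them as $x\mapsto1/x$. Hence
\[
\langle\mathcal{M}_{k,r}f,g\rangle
=q^{r\|\omega_k\|^2}\langle f,\mathcal{M}_{k,-r}g\rangle.
\]
Together with \eqref{orth}, this forces $\nu=\lambda+r\omega_k$ and gives
$c_{-1}$.
\end{proof}

For $a,b,c\in P$ put
\[
Y_{\lambda}(a,b,c)=\sum_{w\in S_n\ltimes p'Q}\epsilon(w)\,
q^{\|2wa-p'c\|^2/4p'}\qbin{\lambda}{wa-b},\qquad
U_a(\lambda)=Y_{\lambda}(a,\rho,0).
\]
For $a=\bL+\rho$ we have
$U_a(\lambda)=q^{\|a\|^2/p'}X_{\lambda,\Lambda,N\Lambda_0}$. Multiply
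Lemma~\ref{ops} by $a_{\rho}\bar A_{\Lambda}$ and take the constant term. This
gives
\begin{equation}\label{YU}
Y_{\lambda}(a,\rho+r\omega_k,\omega_k)
=C_k\,c_r\,q^{-\ip{\lambda}{\omega_k}-r\|\omega_k\|^2}U_a(\lambda+r\omega_k),
\end{equation}
where $C_k=q^{p'\|\omega_k\|^2/4-\ip{\rho}{\omega_k}}=C_{n-k}$.

Let $\sigma$ be the cyclic permutation with
$\sigma(\omega_i)=\omega_{i+k}-\omega_k$, so that
$\sigma(\rho)=\rho-n\omega_k$. The affine map
$a\mapsto\sigma(a)+p'\omega_k$ normalizes $S_n\ltimes p'Q$, and $W_{\lambda}$
is symmetric. Therefore
\[
Y_{\lambda}(a,b,c)=Y_{\lambda}\bigl(\sigma(a)+p'\omega_k,\,
\sigma(b)+p'\omega_k,\,\sigma(c)+2\omega_k\bigr).
\]
In particular,
\begin{equation}\label{rot}
Y_{\lambda}(a,\rho+r\omega_{n-k},\omega_{n-k})
=Y_{\lambda}\bigl(\sigma(a)+p'\omega_k,\,\rho+(M-r)\omega_k,\,\omega_k\bigr).
\end{equation}

Let $M=1$. For $a=\rho+\omega_l$ and $r=0$, equations \eqref{YU} and
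\eqref{rot} give
\[
U_{\rho+\omega_{l+k}}(\lambda+\omega_k)
=q^{\ip{\lambda}{\omega_k-\omega_{n-k}}+\|\omega_k\|^2}
U_{\rho+\omega_l}(\lambda).
\]
The function $q^{\frac14\|\lambda-\lambda^*\|^2+h(\lambda)}$ satisfies the same
recurrence. Part (ii) now follows from $X_{0,N\Lambda_0,N\Lambda_0}=1$ and
$\ip{\omega_l}{\omega_l+2\rho}=(n+1)\|\omega_l\|^2$.

Let $M=0$ and $a=\rho$. Taking $r=0$ shows that $U_{\rho}(\lambda)=0$ unless
$\ip{\lambda}{\omega_k}=\ip{\lambda}{\omega_{n-k}}$ for all $k$, that is,
unless $\lambda=\lambda^*$. Taking $r=1$ and $\lambda=\nu+\omega_k$ with
$\nu=\nu^*$ gives
\[
U_{\rho}(\nu+\omega_k+\omega_{n-k})
=q^{\min\{k,n-k\}}\bigl(1-q^{m_k(\nu)+1}\bigr)U_{\rho}(\nu).
\]
Every $\lambda=\lambda^*\in Q\cap P_+$ is a sum of weights
$\omega_k+\omega_{n-k}$, so (i) follows. \qed

\section{Positivity of the configuration sums}\label{sec4}

Conjecture 5.3 of \cite{W} asserts that $X_{\lambda,\Lambda,\Lambda'}$ has
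nonnegative coefficients whenever
\begin{equation}\label{Wcond}
\ip{\bL'}{\theta}\leq p'-p-n+1.
\end{equation}
For $\Lambda'=N\Lambda_0$ this condition is $M\geq p-1$. The conjecture fails in
large rank.

\begin{theorem}\label{neg}
For each $M\geq0$ there is an $n_0$ with the following property. If
$n\geq n_0$, $p\geq3$ and $p'=n+M$, then $X_{\lambda,N\Lambda_0,N\Lambda_0}(q)$
has a negative coefficient for some $\lambda\in P_+$.
\end{theorem}

Since $n$ is free, there are counterexamples with $p$ and $p'$ coprime.
Positivity does hold under a different inequality.

\begin{theorem}\label{pos}
Let $\Lambda,\Lambda'\in P^{(p,p')}$. Put $\kappa=0$ if $\bL'=0$, and
$\kappa=\ip{\bL'}{\theta}+2n-2$ otherwise. Suppose that
\[
p'+n\geq(n+1)p+\kappa,
\]
with strict inequality if $p=1$. Then $X_{\lambda,\Lambda,\Lambda'}(q)$ has
nonnegative coefficients for every $\lambda\in P_+$.
\end{theorem}

For $\Lambda'=N\Lambda_0$ the hypothesis is $N\geq1-n/p$.

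\begin{corollary}
Fix $p\geq1$. The polynomials $X_{\lambda,\Lambda,N\Lambda_0}$ have nonnegative
coefficients for all $n$, all $p'\geq p+n-1$ and all $\lambda,\Lambda$ if and
only if $p\leq2$.
\end{corollary}

\begin{proof}
Theorem~\ref{pos} covers $p=1$, and $p=2$ with $p'\geq n+2$.
Theorem~\ref{half}(ii) covers $p=2$, $p'=n+1$. For $p\geq3$ apply
Theorem~\ref{neg} with $M=p-1$.
\end{proof}

\section{Proof of Theorem~\ref{neg}}\label{sec5}

We show that some configuration sum is larger at $q=1/2$ than its value at
$q=1$ would allow.

Let $d\geq2$ and $n>d^2+Md$. For $u\vdash d$ of length $l$, let $\lambda$ be
the weight corresponding to
\[
\eta=(n-u_l,\dots,n-u_1,u_1,\dots,u_l),
\]
and write $X_u=X_{\lambda,N\Lambda_0,N\Lambda_0}$. Let $\phi_u(f)$ be the
coefficient of the Hall--Littlewood function $P_u(y;q)$ in a symmetric function
$f(y)$. We denote power sums by $\mathsf{p}_{\nu}$ and set
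$g_u=\phi_u(\mathsf{p}_1^d)$.

\begin{proposition}\label{bounds}
The polynomial $X_u$ is divisible by $q^d$, and for $0<q<1$
\[
X_u(q)\geq(q-q^p)^d\,\frac{g_u^2}{d!},\qquad
X_u(1)\leq\prod_{i=1}^l(u_i+1)^{2M}.
\]
\end{proposition}

We first deduce the theorem. Put $q=1/2$ and
$b_u=\prod_i(q)_{m_i(u)}\geq2^{-l(u)}$. Computing the Hall--Littlewood norm of
$\mathsf{p}_1^d=\sum_ug_uP_u$ \cite[III \S4]{M} gives
\begin{equation}\label{planch}
\sum_{u\vdash d}\frac{g_u^2}{d!\,b_u}=(1-q)^{-d}=2^d.
\end{equation}
Choose $0<\varepsilon<1$ such that
$2^{\varepsilon}(1+1/\varepsilon)^{2M\varepsilon}\leq9/8$.

Consider first the terms with $l(u)>\varepsilon d$. In the Pieri rule for
$\mathsf{p}_1P_v$ \cite[III (3.2)]{M} the coefficients are $q$-integers, so
they lie in $[0,2]$. Hence $0\leq g_u\leq2^df^u$, where $f^u$ is the number of
standard tableaux of shape $u$. Removing the first column shows that
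$f^u\leq\binom dl\sqrt{(d-l)!}$. Each term is thus at most $32^d/l!$, and these
terms sum to $o(1)$ as $d\to\infty$.

Now suppose that every $X_u$ has nonnegative coefficients. Then
$X_u(q)\leq q^dX_u(1)$. Since $p\geq3$ we have $1-q^{p-1}\geq3/4$. For
$l(u)\leq\varepsilon d$ the inequality of arithmetic and geometric means gives
$\prod_i(u_i+1)\leq(1+1/\varepsilon)^{\varepsilon d}$. By
Proposition~\ref{bounds},
\[
\frac{g_u^2}{d!\,b_u}
\leq\Bigl(\frac43\Bigr)^d2^{\varepsilon d}
\Bigl(1+\frac1\varepsilon\Bigr)^{2M\varepsilon d}
\leq\Bigl(\frac32\Bigr)^d .
\]
There are $e^{O(\sqrt d)}$ partitions of $d$. So \eqref{planch} is contradicted
once $d$ exceeds a bound that depends only on $M$. Fixing such a $d$ proves
Theorem~\ref{neg} with $n_0=d^2+Md+1$. \qed

\begin{proof}[Proof of Proposition~\ref{bounds}]
Define a linear functional on symmetric polynomials by
\[
\T_{\tau}(f)=\sum_{\sigma\in S_n}\epsilon(\sigma)\sum_{k\in p'Q+\sigma(\rho)}
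\tau^{(\|k\|^2-\|\rho\|^2)/2p'}\,[x^{k-\rho}]f.
\]
Then $X_u=\T_{\tau}(W_{\lambda})$ with $\tau=q^p$.

\emph{Step 1: the functional $\T_1$.} Fourier inversion on $P/p'Q$, followed by
averaging over $S_n$, gives the Verlinde formula
\[
\T_1(f)=\frac{1}{n!\,|P/p'Q|}\sum_{\xi}|a_{\rho}(\xi)|^2f(\xi)
=:\mathbb{E}f(\xi).
\]
Here $\xi_1\cdots\xi_n=1$ and $\xi_1^{p'}=\dots=\xi_n^{p'}$. Since $\T_1(1)=1$,
this is the mean for a probability measure. On its support the $\xi_i$ are
distinct, so
\[
\prod_{i=1}^n(1-t\xi_i)=\frac{1-(t\xi_1)^{p'}}{\prod_{j=1}^M(1-t\zeta_j)},
\qquad|\zeta_j|=1.
\]
Hence $|e_k(\xi)|\leq(k+1)^M$ for $k<n$. At $q=1$ we have
$W_{\lambda}=e_{\eta}=\prod_ie_{u_i}\bar e_{u_i}$, and the bound on $X_u(1)$
follows.

\emph{Step 2: a formula for $W_{\lambda}$.} For two alphabets $y,y'$ put
\begin{align*}
\mathcal{E}&=\prod_{i=1}^n\prod_j(1+x_iy_j)(1+y'_j/x_i),\\
\Pi(a,b)&=\prod_{i,j}\frac{1-by_iy'_j}{1-ay_iy'_j}
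=\sum_{\nu}z_{\nu}^{-1}\mathsf{p}_{\nu}(y)\mathsf{p}_{\nu}(y')
\prod_i(a^{\nu_i}-b^{\nu_i}).
\end{align*}
The raising operator formula \cite[III (2.15$'$)]{M} yields
\[
W_{\lambda}=\prod_{i<j}\frac{1-R_{ij}}{1-qR_{ij}}\,e_{\eta}(x),\qquad
\phi_u(f)=[y^u]\,f\prod_{i<j\leq l}\frac{1-y_j/y_i}{1-qy_j/y_i}.
\]
Use $e_{n-k}=\bar e_k$ in the first half of $\eta$. The $R_{ij}$ within either
half of $\eta$ are then the raising operators for one copy of $u$. Those
joining the two halves lower a part in each copy. Therefore
\begin{equation}\label{Wphi}
W_{\lambda}=(\phi_u\otimes\phi_u)\bigl(\Pi(q,1)\,\mathcal{E}\bigr).
\end{equation}
Only the components of bidegree $(j,j)$ in $(y,y')$ with $j\leq d$ matter here.
From now on we discard all others.

\emph{Step 3: dependence on $\tau$.} For partitions $\beta,\gamma$ let
$[\beta,\gamma]=(\beta_1,\beta_2,\dots,-\gamma_2,-\gamma_1)$, with zeros in the
middle. When $l(\beta)+l(\gamma)\leq n$, Koike's formula \cite{Koike} states
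that
\[
s_{\beta}\bar s_{\gamma}=\sum_{\zeta,\beta_0,\gamma_0}
c^{\beta}_{\zeta\beta_0}c^{\gamma}_{\zeta\gamma_0}\,s_{[\beta_0,\gamma_0]}.
\]
With the Cauchy identities this gives
\[
\mathcal{E}=\Pi(1,0)\sum_{\beta,\gamma}
s_{[\beta,\gamma]}(x)s_{\beta'}(y)s_{\gamma'}(y').
\]
For $\nu\in P_+$ we have
$\T_{\tau}(s_{\nu})=\tau^{\ip{\nu}{\nu+2\rho}/2p'}\T_1(s_{\nu})$, and the
exponent is an integer when $\T_1(s_{\nu})\neq0$. Let $\nu=[\beta,\gamma]$ with
$|\beta|=|\gamma|=j\leq d$, and let $c(\beta)$ be the sum of the contents of
$\beta$. The exponent is then
\[
j+\frac{c(\beta)+c(\gamma)-Mj}{p'}.
\]
The numerator has absolute value at most $d^2+Md<p'$. So the exponent equals
$j$ whenever it is an integer. Writing $G(y,y')=\T_1(\mathcal{E})$, we obtain
\[
\T_{\tau}(\mathcal{E})=\Pi(1,\tau)\,G(\tau y,y').
\]

\emph{Step 4: a sum of squares.} Let $E_{j,\xi}(y)$ be the part of degree $j$
of $\prod_{i,k}(1+\xi_iy_k)$. By Step~1, the component of $G$ of bidegree
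$(j,j)$ is $\mathbb{E}\,E_{j,\xi}(y)E_{j,\bar\xi}(y')$. Apply $\T_{\tau}$ to
\eqref{Wphi} and use $\Pi(q,1)\Pi(1,\tau)=\Pi(q,\tau)$. For real $q$ the result
is
\[
X_u(q)=\sum_{j=0}^dq^{pj}\sum_{\nu\vdash d-j}z_{\nu}^{-1}
\prod_i(q^{\nu_i}-q^{p\nu_i})\;
\mathbb{E}\,\bigl|\phi_u(\mathsf{p}_{\nu}E_{j,\xi})\bigr|^2 .
\]
Every term is a polynomial divisible by $q^d$, and is nonnegative for $0<q<1$.
The term with $j=0$ and $\nu=(1^d)$ is the required lower bound.
\end{proof}

\section{Proof of Theorem~\ref{pos}}\label{sec6}

\subsection{Reduction to two propositions}

We realize $X$ as an Euler characteristic and show that the higher cohomology
vanishes.

Let $\g=\mathfrak{sl}_n$ and $\fa=z\g[z]$. Choose a basis $I_a$ of $\g$
consisting of Hermitian matrices with $\operatorname{tr}I_aI_b=\delta_{ab}$,
and write $[I_a,I_b]=f_{ab}^cI_c$. Repeated indices $a,b,c,e$ are summed. The
$f_{ab}^c$ are imaginary and totally antisymmetric, and
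$f_{ab}^cf_{ba}^e=2n\delta_{ce}$.

By a \emph{Hermitian module} we mean a $\g[z]$-module
$V=\bigoplus_{d\geq0}V_d$ with an $\mathfrak{su}_n$-invariant inner product,
such that the $V_d$ are finite-dimensional and orthogonal and $\g z^j$ lowers
degree by $pj$. Inner products are linear in the first argument. For $j\geq0$
let $J_j^a$ be the action of $I_az^j$, and let $J_{-j}^a$ be its adjoint. For a
finitely supported family $\xi=(\xi_j^a)_{j\geq1}$ in $V$ put
\[
\Theta(\xi)=\sum_{j,k\geq1}\bigl\langle
\bigl([J_j^a,J_{-k}^b]-f_{ab}^cJ_{j-k}^c\bigr)\xi_k^b,\,\xi_j^a\bigr\rangle,
\qquad|\xi|^2=\sum_{a,j}j\,\|\xi_j^a\|^2.
\]
We say that $V$ has curvature $\geq c$ if $\Theta(\xi)\geq c|\xi|^2$ for all
$\xi$, and curvature $>c$ if the inequality is strict for $\xi\neq0$. Such
lower bounds add under tensor products.

\begin{proposition}\label{nakano}
If $V$ has curvature $>-2n$, then $H^i(\fa,V)^{\g}=0$ for all $i>0$.
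\end{proposition}

\begin{proposition}\label{demazure}
For each $\lambda\in P_+$ there is a Hermitian module $E$ with graded character
$\bar W_{\lambda}$ and curvature $\geq-(n+1)p$. The bound is strict if
$p\geq2$.
\end{proposition}

Let $L$ be the unitary level-$M$ module of \eqref{WK}, with depth $j$ placed in
degree $pj$. It satisfies $\Theta(\xi)=M|\xi|^2$.

Let $V'$ be the irreducible $\g$-module with character $\bar s_{\bL'}$, on
which $\fa$ acts by zero. For each $j$, its form $\Theta$ is that of the
operator $\operatorname{ad}I_c\otimes I_c$ on $\g\otimes V'$. If $\mu$ is the
highest weight of $V'$, each eigenvalue is $-n$ or
$\ip{\mu+\rho}{\alpha}+1-n$ for a root $\alpha$. The operator is zero if
$\mu=0$. Thus $V'$ has curvature $\geq-\kappa$.

Under the hypothesis of Theorem~\ref{pos}, $V=L\otimes E\otimes V'$ therefore
has curvature $>-2n$. The alternating character of $\Lambda^{\bullet}\fa^*$ is
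$D(x;q^p)$. By \eqref{WK} and \eqref{Xsym}, the graded Euler characteristic of
$(\Lambda^{\bullet}\fa^*\otimes V)^{\g}$ is
\[
\frac1{n!}\CT\bigl[\bar a_{\rho}A_{\Lambda}\bar W_{\lambda}\bar s_{\bL'}\bigr]
=X_{\lambda,\Lambda,\Lambda'}.
\]
By Proposition~\ref{nakano} this is the graded dimension of $V^{\g[z]}$, which
proves Theorem~\ref{pos}. \qed

\subsection{Proof of Proposition~\ref{nakano}}

The argument is Nakano's identity for current algebras, which is due to Teleman
\cite{Teleman}; see also \cite{HK}. We need it for arbitrary Hermitian modules,
so we give the calculation.

On $\Lambda^{\bullet}\fa^*$ let $\iota_j^a$ be contraction with $I_az^j$, and
let $\psi_j^a$ be multiplication by the dual vector. Choose the inner product
for which $(\psi_j^a)^*=\iota_j^a/j$. For $j\in\Z$ and $j_+=\max\{j,0\}$ put
\[
\Gamma_j^a=-\sum_{k>0,\;j+k>0}\frac{k}{k+j_+}f_{ab}^c\,\psi_k^b\iota_{j+k}^c,
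\qquad\nabla_j^a=J_j^a+\Gamma_j^a.
\]
Then $(\nabla_j^a)^*=\nabla_{-j}^a$, and $\nabla_0^a$ is the action of $\g$.
The Chevalley--Eilenberg differential is
$\partial=\sum_{j>0}\psi_j^a\nabla_j^a$, with adjoint
$\partial^*=\sum_{k>0}k^{-1}\nabla_{-k}^b\iota_k^b$. For $j,k>0$ we have
\[
[\nabla_j^a,\iota_k^b]=\frac{k}{j+k}f_{ab}^c\iota_{j+k}^c,\qquad
[\nabla_{-k}^b,\psi_j^a]=f_{ba}^c\psi_{j+k}^c.
\]
In $\partial^*\partial$, move each $\psi$ to the left and each $\iota$ to the
right. With all sums over positive indices, this gives
\begin{multline*}
\partial\partial^*+\partial^*\partial
=\sum_j\frac1j\nabla_{-j}^a\nabla_j^a+2n\sum_j\frac{j-1}{j}\psi_j^a\iota_j^a\\
+\sum_{j,k}\frac1k\,\psi_j^a\bigl([\nabla_j^a,\nabla_{-k}^b]
-(1-\delta_{jk})f_{ab}^c\nabla_{j-k}^c\bigr)\iota_k^b.
\end{multline*}
On $\g$-invariant cochains,
$f_{ab}^c\psi_j^a\nabla_0^c\iota_j^b=2n\psi_j^a\iota_j^a$. So on these we may
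delete $\delta_{jk}$ if we also replace $(j-1)/j$ by $1$.

The bracket in the last sum is now the operator defining $\Theta$, plus
\[
R_{jk}^{ab}=[\Gamma_j^a,\Gamma_{-k}^b]-f_{ab}^c\Gamma_{j-k}^c
=-\sum_l\psi_l^e\,[R_{jk}^{ab},\iota_l^e].
\]
Put $A=I_a$, $B=I_b$, $C=I_e$ and $s=j+l-k$. The commutator
$[R_{jk}^{ab},\iota_l^e]$ is zero if $s\leq0$. Otherwise it is contraction with
\[
\Bigl(\frac{(l-k)_+}{s}[A,[B,C]]+\frac{(j-k)_+}{s}[[A,B],C]
-\frac{l}{j+l}[B,[A,C]]-[[A,B],C]\Bigr)z^s.
\]
By the Jacobi identity this is symmetric under $(A,j)\leftrightarrow(C,l)$.
Since the $\psi$ anticommute, $\sum_j\psi_j^aR_{jk}^{ab}=0$.

Hence an invariant cochain $\varphi$, with $\xi_j^a=\iota_j^a\varphi/j$,
satisfies
\[
\|\partial\varphi\|^2+\|\partial^*\varphi\|^2
=\sum_{a,j}\frac1j\|\nabla_j^a\varphi\|^2+\Theta(\xi)+2n|\xi|^2,
\]
where $\Theta$ acts on the factor $V$. If $\varphi\neq0$ has positive
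cohomological degree, then $\xi\neq0$ and the right side is positive. So there
are no such harmonic cochains. Each graded piece of the complex is
finite-dimensional, and the proposition follows. \qed

\subsection{Proof of Proposition~\ref{demazure}}

The method is Berndtsson's use of the H\"ormander estimate for direct images
\cite{Berndtsson}, applied to the cone over an affine Schubert variety.

\emph{Step 1: the module.} Let $\hat{\g}=\g[t,t^{-1}]\oplus\CC\mathsf{c}$ and
$G=SL_n(\CC[[t]])$. Let $\mathcal{H}$ be the unitary level-one
$\hat{\g}$-module that contains an extremal vector $v_{\lambda}$ of classical
weight $\lambda$. Let $U$ be the Demazure module generated from $v_{\lambda}$
by $\g[t]$. With $v_{\lambda}$ in degree zero, its graded character is
$W_{\lambda}$ \cite{Sanderson}. We take $E=U^*$, with $z=t^p$.

The closure $C$ of $\CC^*Gv_{\lambda}$ is the cone over an affine Schubert
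variety. That variety has the standard $G$-equivariant resolution $Z$ by chains
of lattices $L_0\supset L_1\supset\dots\supset L_l$. Here $L_0$ is standard,
$tL_{i-1}\subset L_i$, and there is one step for each fundamental weight in
$\lambda$. The bundle $\mathcal{O}(1)$ is $\det(L_0/L_l)$, and
$H^0(Z,\mathcal{O}(1))=E$ by the theorem of Kumar and Mathieu
\cite[Ch.~VIII]{Kumar}.

The $i$th step is a Grassmann bundle with relative tangent bundle
$\operatorname{Hom}(L_i/tL_{i-1},L_{i-1}/L_i)$. As $\det(L_{i-1}/tL_{i-1})$ is
trivial, the canonical bundle of $Z$ is $\mathcal{O}(-n)$. Let $\tilde C$ be the
complement of the zero section in $\mathcal{O}(-1)$. It maps birationally to
$C$, and we write $v$ for the image point. It carries a nowhere vanishing
holomorphic top form $\Omega$ that is homogeneous of degree $n$, and $\Omega$
is unique up to a scalar. The group $G$ acts through a finite-dimensional
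quotient with no nontrivial characters, so it fixes $\Omega$.

Give $E$ the inner product of $L^2(\nu)$, where
$d\nu=e^{-\|v\|^2}|\Omega|^2$. This measure is invariant under $SU_n$ and loop
rotation, so $E$ is a Hermitian module.

\emph{Step 2: the curvature.} Let $\mathsf{P}$ be the orthogonal projection of
$L^2(\nu)$ onto $E$. For an operator $Y$ on $\mathcal{H}$ put
$\mu_Y(v)=\langle Yv,v\rangle$, and for $Y\in\hat{\g}$ put
$T_Y=-\mathsf{P}\mu_Y$, acting on $E$. Then $T_Y^*=T_{Y^*}$. Radial integration
gives $T_{\mathsf{c}}=-(n+1)$.

For $Y\in\g[t]$ let $\partial_Y$ be the holomorphic vector field $v\mapsto Yv$.
Since it preserves $\Omega$,
\begin{equation}\label{parts}
\int\partial_YF\,d\nu=\int\mu_YF\,d\nu
\end{equation}
for every polynomial $F$ in $v$ and $\bar v$. So $T_Y=-\partial_Y$ is the action
of $Y$ on $E$. For $Y,Y'\in\g[t]$ and $\xi,\xi'\in E$, using \eqref{parts} and
then its conjugate, we find
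\begin{equation}\label{twice}
\langle T_Y\xi',T_{Y'}\xi\rangle
=\int(\mu_Y\bar\mu_{Y'}-\mu_{Y'^*Y})\,\xi'\bar\xi\,d\nu.
\end{equation}

Now let $Y,Y'$ run over the $I_at^{pj}$ with $j\geq1$, and index the family
$\xi$ accordingly. Set
\[
w(v)=\sum_Y\xi_Y(v)\,Y^*v\in\mathcal{H},\qquad F(v)=\langle w(v),v\rangle.
\]
The central term of $[I_at^{pj},I_bt^{-pk}]$ is
$pj\delta_{ab}\delta_{jk}\mathsf{c}$. With \eqref{twice} this gives
\begin{align*}
\Theta(\xi)+(n+1)p\,|\xi|^2
&=\sum_{Y,Y'}\bigl\langle([T_Y,T_{Y'^*}]-T_{[Y,Y'^*]})\xi_{Y'},\xi_Y\bigr\rangle\\
&=\|\mathsf{P}F\|^2-\|F\|^2+\int\|w\|^2\,d\nu.
\end{align*}

\emph{Step 3: the estimate.} Choose a dense affine open subset $C^{\circ}$ of
the orbit $\CC^*Gv_{\lambda}$ and view it in $\tilde C$. We use H\"ormander's
estimate in the following form \cite[VIII, Thm.~6.1]{Demailly}. Suppose that a
Stein manifold has the K\"ahler form $i\partial\bar\partial\varphi$. Then the
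squared distance in $L^2(e^{-\varphi})$ from a form $u$ of top holomorphic
degree to the holomorphic forms is at most the squared norm of $\bar\partial u$.

Apply this on $C^{\circ}$ with $\varphi=\|v\|^2$ and $u=F\Omega$. Square
integrable holomorphic forms on $C^{\circ}$ extend to $\tilde C$. Also $F$ has
weight one under the unit scalars. So the holomorphic form nearest to $F\Omega$
is $(\mathsf{P}F)\Omega$. The function $w$ is holomorphic, and hence
$|\bar\partial F|$ is the length of the component of $w(v)$ tangent to $C$. If
$w^{\perp}$ is the normal component, we conclude that
\[
\Theta(\xi)+(n+1)p\,|\xi|^2\geq\int\|w^{\perp}\|^2\,d\nu\geq0.
\]

\emph{Step 4: strictness.} Let $p\geq2$, and suppose that $w(v)$ is tangent to
$C$ for all $v\in C^{\circ}$. The tangent space is $\g[t]v+\CC v$. The
stabilizer of the line $\CC v_{\lambda}$ in $\g((t))$ lies in
$\mathfrak{s}=\g[[t]]+\mathfrak{n}((t))$, where $\mathfrak{n}$ consists of the
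strictly upper triangular matrices. So for $v\in\CC^*gv_{\lambda}$ the element
$y=\sum_Y\xi_Y(v)Y^*$ of $t^{-p}\g[t^{-p}]$ satisfies
$g^{-1}yg\in\mathfrak{s}$.

We claim that this forces $y=0$ for generic $g$. As $y$ lies in a fixed
finite-dimensional space, this is an open condition on $g$, and one example
suffices. Let $S$ be the antidiagonal permutation matrix, and let $g$ be
$\exp(tS)$ rescaled to determinant one. Suppose that $y$ has lowest term
$At^{-pk}$. Since $p\geq2$,
\[
g^{-1}yg=At^{-pk}-[S,A]t^{1-pk}+\cdots,
\]
and both exponents shown are negative. So $A$ and $[S,A]$ lie in
$\mathfrak{n}$. The matrices $SA$ and $AS$ are supported on opposite sides of
the antidiagonal, so each of them lies in $\mathfrak{n}$. An entry
$A_{ij}\neq0$ would then require both $i+j>n+1$ and $i+j<n+1$. Thus $A=0$,
which proves the claim.

Every $\xi_Y$ therefore vanishes on a dense subset of $C$, and $\xi=0$. \qed

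\section{An application and open questions}\label{sec7}

The identities for branching functions in \cite[\S6]{W} that rest only on
Theorem~5.5 of that paper and on its two closed forms are now theorems. For an
example in terms of characters, take $p=2$ and $p'=n$. Then \eqref{WK},
Theorem~\ref{main} and Theorem~\ref{half}(i) give
\[
\sum_{\substack{\lambda\in Q\cap P_+\\ \lambda=\lambda^*}}
\frac{q^{h(\lambda)}\,W_{\lambda}(x)}
{(q^2;q^2)_{m_{n/2}/2}\prod_{i<n/2}(q)_{m_i}}
=\frac{(q;q^2)_{\infty}}{\prod_{i,j=1}^n(qx_i/x_j;q^2)_{\infty}}.
\]

Three questions about positivity remain. First, for $p=2$ and $\bL'\neq0$,
Theorem~\ref{pos} covers only part of the range \eqref{Wcond}. Second, for
$p\geq3$ and $\Lambda'=N\Lambda_0$, positivity holds when $M\geq(p-2)n+p$ and
fails when $M$ is fixed and $n$ is large. We have not located the transition.
Third, our counterexamples come from a counting argument, and we do not know
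the smallest one. The fermionic formula of \cite[Conj.~6.1]{W} is not addressed
here.

\end{document}
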